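\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand\klaus{\mathrel{{:}-}}
\newcommand\To{\Rightarrow}
\newcommand\Ot{\Leftarrow}
\newcommand\ov{\overline}
\newcommand\PP{\mathcal P}
\newcommand\QQ{\mathcal Q}
\newcommand\Rk{\mathsf{Rk}}
\newcommand\Dg{\mathrm{Dg}}
\newcommand\Hor{\mathrm{Horn}}
\newcommand\suc{\mathrm{suc}}
\newcommand\Env{\mathrm{Env}}
\newcommand\Gol{\mathrm{Gol}}
\newcommand\Dom{\mathrm{Dom}}
\newcommand\rC{\mathrm C}
\newcommand\rG{\mathrm G}
\newcommand\rH{\mathrm H}
\newcommand\rL{\mathrm L}
\newcommand\rP{\mathrm P}
\newcommand\rT{\mathrm T}
\newcommand\ba{\mathbf a}
\newcommand\bb{\mathbf b}
\newcommand\bc{\mathbf c}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]

\title{Quantified answer set programming\\ as constructive proof search}
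\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schubert and Urzyczyn showed that entailment for first-order normal answer set programs is polynomially equivalent to intuitionistic provability of monadic $\Sigma_1$ formulas. We extend this equivalence to a hierarchy. Disjunctive programs, and programs with $k$ alternating quantifiers over answer sets, correspond to syntactic fragments of $\Sigma_1$ which are complete for the levels of the exponential hierarchy. Programs with exponentially many quantifiers correspond to the whole of $\Sigma_1$. For normal programs a single unary predicate letter suffices. In the presence of disjunction a single unary letter makes $\Sigma_1$ \textsc{Expspace}-complete, which confirms a conjecture of Schubert, Urzyczyn and Zdanowski. Finally, $\Sigma_1$ formulas define exactly the \textsc{Pspace} queries that are closed under homomorphisms.
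\end{abstract}

\tableofcontents

\section{Introduction}

A Horn program computes by searching for a constructive proof of its goal. Answer set programming (ASP) is defined in terms of models, and it is not obvious how much of it can be explained by proof search. \citet{su18} gave such an explanation for normal programs. They proved that first-order stable entailment and intuitionistic provability of monadic (or bounded-arity) formulas at the $\Sigma_1$ level of the Mints hierarchy can be translated into each other in polynomial time.

That result covers only a part of either formalism, since both problems are {\it co}-\textsc{Nexptime}-complete. Disjunctive programs lie one level higher \citep{egm97}, the language ASP(Q) of \citet{art19} allows arbitrary alternation of quantifiers over answer sets, and unrestricted $\Sigma_1$ is \textsc{Expspace}-complete \citep{suz16}.

In this paper we extend the correspondence to all of these. Our main result (Theorem~\ref{main}) says that the problems in each row of Table~\ref{tab} are mutually translatable in polynomial time.

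\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\hline
Programs & Formulas & Complete for\\
\hline
normal (entailment) & $\Rk_r(\forall_1)$; $\Sigma_1$ with one unary letter & {\it co}-\textsc{Nexptime}\\
disjunctive (entailment) & $\Rk_r(\forall_2)$ & $\Pi_2^{\rm EXP}$\\
$k$ quantifiers, $\exists$ first & $\Rk_r(\exists_k)$ & $\Sigma_k^{\rm EXP}$\\
$k$ quantifiers, $\forall$ first & $\Rk_r(\forall_k)$ & $\Pi_k^{\rm EXP}$\\
any number of quantifiers & $\Rk_r$ & AEXP(poly)\\
iterated & $\Sigma_1$; $\Sigma_1$ with $\vee$ and one unary letter & \textsc{Expspace}\\
\hline
\end{tabular}
\caption{The correspondence, for any fixed $r\geq0$ and $k\geq1$.}\label{tab}
\end{table}

The classes $\Rk_r$ of {\it ranked\/} formulas are fragments of $\Sigma_1$ and use only $\forall$ and $\to$. Their predicates are arranged in layers of two kinds. Within an existential layer recursion is linear. Within a universal layer a recursive call may introduce hypotheses only if its goal has arity at most $r$. Linearity keeps proofs small, and the arity bound keeps refutations small. A whole layer can therefore be dealt with in one move of the prover or of the refuter, that is, by one quantifier over answer sets. Every formula of arity at most $r$ consists of a single universal layer, so the theorem of Schubert and Urzyczyn is contained in the first row.

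We strengthen their result within that row too. Their formula depends on the domain of the program. In Proposition~\ref{forward} one formula serves for all domains and databases, and for $r=0$ the same is true of the reverse translation (Proposition~\ref{backward}). Also, their monadic formulas use unboundedly many predicate letters, while Proposition~\ref{one} reduces the number to one. Hence the {\it co}-\textsc{Nexptime} upper bound of \citet{suz16} for fixed finite signatures is tight for every signature that is not propositional. The same construction proves the conjecture from Section~7 of that paper that monadic $\Sigma_1$ with all connectives is \textsc{Expspace}-complete.

Our translation supplies the formula with an order on the data and with the complements of the input relations. Theorem~\ref{hom} determines when this help is unnecessary: a query computed by a program can be expressed as $\Sigma_1$ provability from the positive facts alone if and only if it is closed under homomorphisms.

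The closest earlier work on the logical side is by \citet{bonner89,bonner90}, who captured the polynomial hierarchy and \textsc{Pspace} by hypothetical Datalog with negation as failure. We borrow from him the use of linear recursion to guess a relation or an order. In his hierarchy the alternation comes from negation as failure, which our formulas do not have. Axiom~(1) below comes from \citet{su18}, and refutation soups come from \citet{suz16}. The passage between programs and second-order logic uses standard techniques, which are credited where they occur.

\section{Answer sets and logic}\label{prelim}

\paragraph{Databases:}
A {\it database\/} $I$ is a finite relational structure whose domain $D$ has at least two elements and is linearly ordered. Its relations always include $=$, the order $<$, the successor relation $\suc$, and the singletons $\min$ and $\max$. If there are no others then $I$ is a {\it bare domain\/}. Elements of $D$ serve as constants, and a program or formula is only evaluated in databases containing its constants. We identify $I$ with the set of its true ground atoms.

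The {\it diagram\/} $\Dg(R)$ of a relation $R$ over $D$ consists of the atoms $R(\vec c\,)$ for $\vec c\in R$ and $\ov R(\vec c\,)$ for $\vec c\notin R$, where $\ov R$ is a new predicate. The set $\Dg(I)$ consists of $I$ and the diagrams of its relations other than $\suc$, $\min$, $\max$.

\paragraph{Programs:}
A {\it clause\/} has the form
\[
\ba_1\vee\cdots\vee\ba_l\klaus \bb_1,\ldots,\bb_m,\neg\bc_1,\ldots,\neg\bc_n,
\]
where $l\geq1$ and the atoms are function-free. A finite set $\PP$ of clauses is a {\it disjunctive program\/}. It is {\it normal\/} if $l=1$ in all clauses. The {\it reduct\/} $\PP^M$ is obtained from the ground instances of $\PP$ over $D$ by deleting the instances containing some $\neg\bc$ with $\bc\in M$, and erasing the remaining negative atoms. A set $M$ of ground atoms is {\it stable\/} if it is a minimal model of $\PP^M$.

Some predicates of a program, not occurring in heads, are declared to be {\it inputs\/}. The others are its {\it own\/} predicates. An {\it answer set of $\PP$ on\/} a set $J$ of input atoms is a set $M$ of own atoms such that $J\cup M$ is stable for $\PP\cup J$. We use programs in three ways.

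\begin{itemize}
\item A disjunctive program $\PP$ with a ground atom $\Omega$ {\it holds in\/} $I$ when $\Omega$ belongs to every answer set of $\PP$ on $I$.

\item A {\it quantified program\/} is an expression $Q_k\PP_k\ldots Q_1\PP_1:\Omega$, where the quantifiers $Q_i\in\{\exists,\forall\}$ alternate and the programs $\PP_i$ are normal. The inputs of $\PP_i$ are the database predicates and the own predicates of $\PP_k,\ldots,\PP_{i+1}$. The program {\it holds in\/} $I$ when $Q_kM_k\ldots Q_1M_1\,(\Omega\in M_1)$, where $M_i$ ranges over the answer sets of $\PP_i$ on $I\cup M_k\cup\cdots\cup M_{i+1}$. The {\it type\/} of the prefix is $\exists_k$ or $\forall_k$, according to $Q_k$.

\item An {\it iterated program\/} is a normal program $\PP$ with a number $n\geq1$ written in unary. The inputs of $\PP$ are the database predicates and a copy $R^-$ of each own predicate $R$. Starting from $M_0=\varnothing$, two players alternately choose an answer set $M_{t+1}$ of $\PP$ on $I\cup M_t^-$. A player who cannot move loses. The program {\it holds in\/} $I$ when the first player can force a win within $|D|^n$ rounds, a round being one move of each player.
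\end{itemize}

Quantified programs are a form of normal ASP(Q) with a common domain, in which the final stratified test of \citet{art19} is made a part of $\PP_1$. An iterated program abbreviates a prefix $\exists\PP\,\forall\PP\,\exists\PP\,\forall\PP\ldots$ of exponential length, in the manner of the iterated quantifier blocks of \citet{immerman}.

In each case the decision problem asks whether a given program holds in a given bare domain. Facts may of course be included in the program. For type $\forall_1$ this is the entailment problem of \citet{su18}: the order can be ignored or listed as facts, and a program over a one-element domain can first be grounded.

\paragraph{Intuitionistic logic:}
Unless stated otherwise, formulas are built from atoms by $\to$ and $\forall$, and $\vdash$ is intuitionistic provability. There are no function symbols, $=$ is an ordinary binary letter, and free variables are called {\it constants\/}. The first level of the Mints hierarchy is given by
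\[
\Sigma_1::=\ba\mid\Pi_1\to\Sigma_1,\qquad
\Pi_1::=\ba\mid\Sigma_1\to\Pi_1\mid\forall x\,\Pi_1 .
\]
The rightmost atom of a formula is its {\it target\/}. Moving quantifiers to the front, we write a $\Pi_1$ formula equivalently as $\forall\vec x(\sigma_1\to\cdots\to\sigma_l\to\bb)$, and we call the $\Sigma_1$ formulas $\sigma_i$ its {\it premises\/}. The {\it assumptions\/} of a $\Sigma_1$ formula $\tau_1\to\cdots\to\tau_q\to\bc$ are the $\tau_i$ and, recursively, the assumptions of their premises. A formula $\varphi$ {\it holds in\/} $I$ when $\Dg(I)\vdash\varphi$.

\paragraph{Ranked formulas:}
Fix $r\geq 0$ and an alternating prefix $Q_k\ldots Q_1$ of type $\theta$. A {\it ranking\/} of a $\Sigma_1$ formula $\varphi$ assigns a rank in $\{0,\ldots,k\}$ to every predicate, and hence to every atom. For each assumption of $\varphi$ whose target has rank $j$, the targets of all its premises must have rank at most $j$, and moreover:
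\begin{itemize}
\item if $j=0$ then all premises are atoms;
\item if $Q_j=\exists$ then at most one premise has a target of rank $j$;
\item if $Q_j=\forall$ then the target of each non-atomic premise has rank below $j$ or arity at most $r$.
\end{itemize}
The class $\Rk_r(\theta)$ consists of the formulas having such a ranking. We write $\Rk_r$ for the union over all $\theta$, with the prefix given as a part of the input. Rank $0$ is plain Datalog. A formula of arity at most $r$ is in $\Rk_r(\forall_1)$, as all its predicates can be given rank $1$.

A ranking can be found in polynomial time. Start with all ranks equal to zero and repeatedly raise by one the rank of the target of an offending assumption. No rank ever exceeds its value in a correct ranking, so the process succeeds whenever one exists.

\paragraph{Flat formulas:}
For a list $\Theta$ of atoms $\mathbf d_1,\ldots,\mathbf d_q$, possibly empty, let $\Theta\to\ba$ stand for $\mathbf d_1\to\cdots\to\mathbf d_q\to\ba$. A formula $\psi_1\to\cdots\to\psi_p\to\bc$ is {\it flat\/} when every $\psi_i$, then called an {\it axiom\/}, has the form
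\[
\forall\vec x\,((\Theta_1\to\ba_1)\to\cdots\to(\Theta_l\to\ba_l)\to\bb).\tag{$*$}
\]

\begin{lemma}\label{flat}
From $\varphi\in\Sigma_1$ one can compute in polynomial time a flat $\varphi'$ such that $\Delta\vdash\varphi$ is equivalent to $\Delta\vdash\varphi'$, for all sets $\Delta$ of atoms without the new predicates. If $\varphi\in\Rk_r(\theta)$ then $\varphi'\in\Rk_r(\theta)$.
\end{lemma}
\begin{proof}
Suppose that a top-level assumption $\psi$ has a premise $\cdots\to\tau\to\cdots\to\ba$ with $\tau$ not an atom. Let $\vec y$ list the variables bound in $\psi$ and free in $\tau$. Replace this occurrence of $\tau$ by $S(\vec y\,)$, where $S$ is a new predicate of rank $0$, and add the top-level assumption $\forall\vec y\,(S(\vec y\,)\to\tau)$. The two resulting assumptions imply $\psi$. Conversely, substituting $\tau$ for $S$ turns them into $\psi$ and a tautology. So provability is unchanged, and the ranking remains correct. At most one such step is needed for each subformula occurrence.
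\end{proof}

Fix a set $\Gamma$ of axioms and a finite nonempty set $D$ including its constants. A {\it judgment\/} $\Delta\To\bb$ consists of a set $\Delta$ of ground atoms over $D$, the {\it environment\/}, and a ground atom $\bb$, the {\it goal\/}. It is {\it provable\/} when $\Gamma,\Delta\vdash\bb$. An {\it attempt\/} for it is a ground instance of an axiom~$(*)$ with target $\bb$. The {\it tasks\/} of the attempt are the corresponding judgments $\Delta\cup\Theta_i\To\ba_i$. If $\bb\in\Delta$ then there is also a {\it trivial\/} attempt, with no tasks. A {\it derivation\/} is a finite tree of judgments in which the children of every node are the tasks of one of its attempts.

\begin{lemma}\label{gen}
A judgment is provable if and only if it has a derivation.
\end{lemma}
\begin{proof}
This is the description of long normal proofs in \citet[Section~2]{su18}. Such proofs introduce no eigenvariables here, so any variable outside $D$ can be replaced by an element of $D$.
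\end{proof}

Adding atoms to all environments of a derivation yields a derivation of the same size. In a smallest derivation no judgment is repeated along a branch.

\paragraph{Sentences:}
Both translations pass through classical second-order logic over databases. We reserve the word {\it sentence\/} for the following three forms. The formulas $\beta,\mu,\varepsilon$ are first-order, may use constants, and do not mention the definable relations $\suc,\min,\max$.
\begin{itemize}
\item A sentence {\it of type\/} $\theta$ is $Q_kX_k\ldots Q_1X_1\,\beta$, with a prefix of type $\theta$.
\item An {\it iterated\/} sentence $(\mu,n)$ is evaluated like an iterated program. Positions are relations, the initial position is $\varnothing$, and a move from $X^-$ to $X$ is legal when $\mu(X^-,X)$ holds.
\item A {\it mixed\/} sentence $\mathsf M_\varepsilon X\,\beta$ describes a game in which the truth values of all $X(\vec c\,)$ are chosen in the lexicographic order of $\vec c$. The first player chooses when $\varepsilon(\vec c\,)$ holds in the database, and the second player chooses otherwise. The sentence is true when the first player can ensure $\beta$.
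\end{itemize}
Let $0$ and $1$ be the least and the greatest element of $D$. Several relations $R(\vec x)$ can be packed into one as $X(\vec u_R,\vec x,0,\ldots,0)$, where the $\vec u_R$ are distinct binary tags of equal positive length. We therefore quantify freely over tuples of relations, and assume that quantified relations have positive arity.

Two programs, sentences or formulas are {\it equivalent\/} if they hold in the same databases.

\section{Quantified entailment as provability}\label{sec:forward}

We first turn a program into a sentence, and then a sentence into a formula.

\begin{lemma}\label{tosent}
A quantified program of type $\theta$, a disjunctive program, and an iterated program can be translated in polynomial time into an equivalent sentence which is, respectively, of type $\theta$, of type $\forall_2$, and mixed. Iterated sentences can also be so translated into mixed ones.
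\end{lemma}
\begin{proof}
We use the characterization of \citet{fages}. For a normal program $\PP$ let $\mathit{st}_\PP(M,\prec)$ say the following:
\begin{itemize}
\item $M$ together with the input satisfies $\PP$;
\item $\prec$ is a strict partial order on ground own atoms;
\item every $\ba\in M$ is the head of a ground clause whose body is true and whose positive own body atoms precede $\ba$.
\end{itemize}
Representing $\prec$ by one relation for each pair of predicates makes this a first-order formula of polynomial size. An answer set satisfies it when its atoms are ordered by their stages in the least model of the reduct. Conversely, the first condition says that $M$ contains the own atoms of that least model, and induction along $\prec$ gives the other inclusion. So $M$ is an answer set if and only if $\mathit{st}_\PP(M,\prec)$ holds for some $\prec$.

In a quantified program replace $\exists\PP_i$ by $\exists M_i{\prec_i}\,(\mathit{st}_{\PP_i}\wedge\cdots)$, replace $\forall\PP_i$ by $\forall M_i{\prec_i}\,(\mathit{st}_{\PP_i}\to\cdots)$, and move the second-order quantifiers to the front. For a disjunctive program take
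\[
\forall M\,\exists M'\,\bigl((I\cup M\models\PP)\wedge\Omega\notin M\ \to\ M'\subsetneq M\wedge(I\cup M'\models\PP^{I\cup M})\bigr).
\]

An iterated program is equivalent to the iterated sentence with positions $(M,\prec)$ and $\mu=\mathit{st}_\PP$. Given any iterated sentence $(\mu,n)$, use a relation $Z(\vec t,s,\vec x)$, where $\vec t\in D^n$ numbers the rounds. Read $Z(\vec t,0,\cdot)$ and $Z(\vec t,1,\cdot)$ as the moves of the first and the second player in round $\vec t$. Let $\varepsilon$ say that $s=0$. Let $\beta$ say that some move violates $\mu$ and that the earliest such move belongs to the second player. The lexicographic order presents the moves in the correct sequence, so $\mathsf M_\varepsilon Z\,\beta$ is equivalent to $(\mu,n)$.
\end{proof}

\paragraph{First-order tests:}
On ordered data a first-order formula $\alpha$ can be evaluated by Horn clauses, as is well known \citep[see][]{dantsin}. Put $\alpha$ in negation normal form and take a fresh predicate $\rT_\gamma$ for each subformula $\gamma(\vec x)$, with the free variables of $\gamma$ as arguments. The set $\Hor(\alpha)$ contains the universal closures of the following formulas:
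\begin{itemize}
\item $R(\vec t\,)\to\rT_\gamma$ if $\gamma=R(\vec t\,)$, and $\ov R(\vec t\,)\to\rT_\gamma$ if $\gamma=\neg R(\vec t\,)$;
\item $\rT_\delta\to\rT_{\delta'}\to\rT_\gamma$ if $\gamma=\delta\wedge\delta'$;
\item $\rT_\delta\to\rT_\gamma$ if $\gamma$ is $\delta\vee\delta'$, $\delta'\vee\delta$ or $\exists y\,\delta$;
\item if $\gamma=\forall y\,\delta$ then, with a fresh predicate $A_\gamma$,
\begin{gather*}
\min(y)\to\rT_\delta(\vec x,y)\to A_\gamma(\vec x,y),\qquad
\max(y)\to A_\gamma(\vec x,y)\to\rT_\gamma(\vec x),\\
A_\gamma(\vec x,y)\to\suc(y,z)\to\rT_\delta(\vec x,z)\to A_\gamma(\vec x,z).
\end{gather*}
\end{itemize}
No other axioms will have these targets. Induction on $\gamma$, with an inner induction along the order for $A_\gamma$, gives the next lemma.

\begin{lemma}\label{horn}
Suppose that the atoms of $\Delta$ in the vocabulary of $\Hor(\alpha)$ are exactly the diagrams of the relations mentioned in $\alpha$ and the true atoms of $\suc,\min,\max$. Then $\Delta\To\rT_\alpha(\vec c\,)$ is provable if and only if $\alpha(\vec c\,)$ is true.
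\end{lemma}

\paragraph{The axioms:}
Fix a sentence $Q_kX_k\ldots Q_1X_1\,\beta$, where we also allow $k=1$ and $Q_1=\mathsf M_\varepsilon$. For $Q_i=\exists$ let $\varepsilon$ be identically true. Let $\mathit{first}$, $\mathit{last}$, $\mathit{next}$ be first-order definitions of the endpoints and the successor of the lexicographic order on tuples of the relevant length. For $i=1,\ldots,k$ we take a nullary predicate $\rG_i$ and a predicate $\rC_i$ of the same arity as $X_i$. We put $\rG_0=\rT_\beta$.

The flat formula $\varphi$ has target $\rG_k$. Its axioms are those in Figure~\ref{axioms}, together with $\Hor(\alpha)$ for each $\rT_\alpha$ used there.

\begin{figure}[h]
For $Q_i=\forall$:
\begin{enumerate}
\item[(1)] $(X_i(\vec x)\to\rG_i)\to(\ov X_i(\vec x)\to\rG_i)\to\rG_i$
\item[(2)] $\rG_{i-1}\to\rG_i$
\end{enumerate}
For $Q_i=\exists$ and for $Q_i=\mathsf M_\varepsilon$, with $S$ ranging over $X_i$ and $\ov X_i$:
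\begin{enumerate}
\item[(3)] $\rT_{\it first}(\vec x)\to\rC_i(\vec x)\to\rG_i$
\item[(4)] $\rT_\varepsilon(\vec x)\to\rT_{\it next}(\vec x,\vec y\,)\to(S(\vec x)\to\rC_i(\vec y\,))\to\rC_i(\vec x)$
\item[(5)] $\rT_\varepsilon(\vec x)\to\rT_{\it last}(\vec x)\to(S(\vec x)\to\rG_{i-1})\to\rC_i(\vec x)$
\end{enumerate}
For $Q_i=\mathsf M_\varepsilon$ only:
\begin{enumerate}
\item[(6)] $\rT_{\it next}(\vec x,\vec y\,)\to(X_i(\vec x)\to\rC_i(\vec y\,))\to(\ov X_i(\vec x)\to\rC_i(\vec y\,))\to\rC_i(\vec x)$
\item[(7)] $\rT_{\it last}(\vec x)\to(X_i(\vec x)\to\rG_{i-1})\to(\ov X_i(\vec x)\to\rG_{i-1})\to\rC_i(\vec x)$
\end{enumerate}
\caption{Axioms for the quantifiers, with universal closures omitted.}\label{axioms}
\end{figure}

\paragraph{The universal case:}
Call (1) the {\it splitting axiom\/} for $X_i$ and $\rG_i$. We describe its effect in a form that will be used again in Section~\ref{sec:hom}.

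\begin{lemma}\label{split}
Let $\rG$ be nullary and let $\Gamma$ contain the splitting axioms for $S_1,\ldots,S_m$ and $\rG$. Then $\Delta\To\rG$ is provable if and only if, for every diagram $\Lambda$ of relations $S_1,\ldots,S_m$ over $D$, the judgment $\Delta\cup\Lambda\To\rG$ has an attempt which is not an instance of these axioms and whose tasks are all provable.
\end{lemma}
\begin{proof}
$(\To)$ The judgment $\Delta\cup\Lambda\To\rG$ is provable. A smallest derivation of it cannot begin with one of the splitting axioms, since one of the two tasks would be the same judgment.

$(\Ot)$ Split once on every ground atom of $S_1,\ldots,S_m$. Each branch arrives at some $\Delta\cup\Lambda\To\rG$, which is provable by hypothesis.
\end{proof}

\paragraph{The existential and the mixed case:}
Here the goal $\rC_i(\vec c\,)$ points to the next atom to be decided. Since the pointer only moves forward, the prover can neither skip an atom nor assume it together with its complement.

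\begin{lemma}\label{quant}
For relations $X_k,\ldots,X_{i+1}$ over $D$, let $\Delta=\Dg(I)\cup\Dg(X_k)\cup\cdots\cup\Dg(X_{i+1})$. Then $\Delta\To\rG_i$ is provable if and only if $Q_iX_i\ldots Q_1X_1\,\beta$ is true of $I$ and these relations.
\end{lemma}
\begin{proof}
Induction on $i$. The case $i=0$ is Lemma~\ref{horn}. If $Q_i=\forall$ then (2) is the only attempt for $\rG_i$ apart from splitting. By Lemma~\ref{split}, our judgment is provable exactly when $\Delta\cup\Dg(X_i)\To\rG_{i-1}$ is provable for all $X_i$, and the induction hypothesis applies.

Otherwise view $Q_i$ as $\mathsf M_\varepsilon$, with $Q_{i-1}X_{i-1}\ldots Q_1X_1\,\beta$ as the winning condition. Let $\Lambda$ consist of exactly one of $X_i(\vec d\,)$, $\ov X_i(\vec d\,)$ for every $\vec d$ preceding $\vec c$. We claim that $\Delta\cup\Lambda\To\rC_i(\vec c\,)$ is provable if and only if the first player wins from position $\Lambda$. We use downward induction on $\vec c$.

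The attempts for this judgment are instances of (4)--(7), and their $\rT$-premises have the intended meaning by Lemma~\ref{horn}. When these premises hold, every other task extends $\Lambda$ by a decision on $X_i(\vec c\,)$. Its goal is $\rC_i$ at the next tuple, or $\rG_{i-1}$ if $\vec c$ is last. By the inner or the outer induction hypothesis, such a task is provable exactly when the extended position is winning. If $\varepsilon(\vec c\,)$ holds then one winning extension is necessary, and it is sufficient by (4) or (5). If $\varepsilon(\vec c\,)$ fails then only (6) or (7) applies, and both extensions must be winning. This proves the claim. The only attempts for $\rG_i$ are instances of (3), so the lemma follows by taking the first tuple for $\vec c$.
\end{proof}

\begin{proposition}\label{forward}
Every program or sentence can be translated in polynomial time into an equivalent flat $\Sigma_1$ formula. For type $\theta$ the formula is in $\Rk_0(\theta)$, and for a disjunctive program it is in $\Rk_0(\forall_2)$.
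\end{proposition}
\begin{proof}
Apply Lemma~\ref{tosent}, and then Lemma~\ref{quant} with $i=k$. If the sentence is not mixed, give rank $i$ to $\rG_i$ and $\rC_i$, and rank $0$ to all other predicates. The premises of (1) and (2) have nullary targets. Each of (3)--(5) has at most one premise with a target of rank $i$.
\end{proof}

\section{Proofs and refutations into programs}\label{sec:backward}

We turn to the opposite direction. By Lemma~\ref{flat} we may assume that $\varphi$ is flat. Let $n\geq2$ be its length and let $\bc$ be its target. Atoms whose predicates do not occur in $\varphi$ play no role in derivations, and we omit them. With this convention, the {\it initial judgment\/} is $\Dg(I)\To\bc$.

Put $N=|D|^{2n}$. There are fewer than $N$ ground atoms and fewer than $N$ ground instances of premises, and $n+2\leq N$. Environments only grow along a branch of a derivation. Hence every branch of a smallest derivation has at most $N^2$ nodes.

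\paragraph{Plans and soups:}
Suppose first that $\varphi$ has a ranking for the prefix $Q_k\ldots Q_1$ and the bound $r$. The rank of a judgment is the rank of its goal. For $j\geq1$, a {\it $j$-list\/} is a nonempty list of judgments of rank at most $j$. Its last member is its {\it root\/}. If $j>1$ then the members of rank below $j$ are called {\it open\/}. A $1$-list has no open members. A $j$-list is
\begin{itemize}
\item a {\it plan\/} if every member that is not open has an attempt whose tasks all occur earlier in the list;
\item a {\it soup\/} if every attempt for a member that is not open has a task $\Delta\To\ba$ such that $\Delta'\To\ba$ is a member for some $\Delta'\supseteq\Delta$.
\end{itemize}
Thus a plan is a part of a proof and a soup is a part of a refutation. In both, the open members are left to be justified later.

\begin{lemma}\label{plan}
Let $Q_j=\exists$. A judgment $J$ of rank at most $j$ is provable if and only if it is the root of a $j$-list which is a plan and whose open members are all provable. The plan can be chosen of length at most $N^4$.
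\end{lemma}
\begin{proof}
$(\Ot)$ By induction along the list, all members are provable.

$(\To)$ Take a smallest derivation of $J$. Ranks do not increase from a node to its children, and a node of rank $j$ has at most one child of rank $j$. So the nodes of rank $j$ form a path from the root, possibly empty, with at most $N^2$ nodes. Call the other children of these nodes {\it side judgments\/}. If the path is empty, let $J$ be the only side judgment. There are at most $nN^2$ side judgments. For $j>1$, list them, and then list the path backwards.

For $j=1$, first replace each side judgment $\Delta\To\ba$ by all provable judgments $\Delta\To\ba'$ of rank $0$, in the order of the sizes of their smallest derivations. Tasks of rank $0$ attempts have rank $0$ and an unchanged environment, so each of these judgments is justified by earlier ones. Then list the path backwards and append $J$. The length is at most $nN^3+N^2+1\leq N^4$.
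\end{proof}

\begin{lemma}\label{soup}
Let $Q_j=\forall$ and $g=n|D|^r$. A judgment $J$ of rank at most $j$ is unprovable if and only if it is the root of a $j$-list which is a soup and whose open members are all unprovable. The soup can be chosen of length at most $N^{g+2}$.
\end{lemma}
\begin{proof}
$(\Ot)$ Suppose that some member is provable, and choose one with the smallest derivation. It is not open. The attempt at the root of its derivation has a task $\Delta\To\ba$ such that some $\Delta'\To\ba$ with $\Delta'\supseteq\Delta$ is a member. This member has a smaller derivation, a contradiction.

$(\To)$ We build a tree of environments, with the environment of $J$ at the root. Consider a node $\Delta$ and a ground premise $\Theta\to\ba$ such that $\ba$ has arity at most $r$, $\Theta\not\subseteq\Delta$, and $\Delta\cup\Theta\To\ba$ is unprovable. For each such premise give $\Delta$ one child $\Delta'\supseteq\Delta\cup\Theta$, chosen maximal subject to $\Delta'\To\ba$ being unprovable. Mark this child with $\ba$.

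Environments grow strictly along a branch, so by maximality no mark is repeated on a branch. There are at most $g$ possible marks, and each node has fewer than $N$ children. Hence the tree has at most $N^g$ nodes.

Our list consists of the unprovable judgments of the following two forms, where $\Delta$ is a node of the tree:
\begin{enumerate}
\item[(a)] $\Delta\To\bb$, with $\bb$ of rank $j$;
\item[(b)] $\Delta\cup\Theta\To\bb$, with $\bb$ of rank below $j$, and $\Theta$ empty or taken from a ground premise.
\end{enumerate}
There are at most $N^{g+2}$ of them. One of them is $J$, which we put last.

An attempt for a member of form (a) has an unprovable task $\Delta\cup\Theta\To\ba$. If $\ba$ has rank below $j$, or if $\Theta\subseteq\Delta$, then this task is itself a member. Otherwise the premise is not atomic and its target has rank $j$, so $\ba$ has arity at most $r$. The corresponding child $\Delta'$ then gives the required member $\Delta'\To\ba$.

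Members of form (b) are open unless $j=1$. In that case they have rank $0$. Every attempt for such a member has an unprovable task of rank $0$ with the same environment, and this task is again of form (b).
\end{proof}

\paragraph{Encoding the lists:}
We index the members of a list by {\it addresses\/} $\xi\in D^\ell$, ordered lexicographically, where $\ell=2n(g+4)$. The lists of Lemmas~\ref{plan} and~\ref{soup} can be extended to length exactly $|D|^\ell$ by repeating the root. A list is represented by a tuple $Z$ of relations, two for each predicate $R$ of $\varphi$:
\begin{itemize}
\item $\Env_R(\xi,\vec z\,)$,\quad ``the atom $R(\vec z\,)$ is in the environment at $\xi$'';
\item $\Gol_R(\xi,\vec z\,)$,\quad ``the atom $R(\vec z\,)$ is the goal at $\xi$''.
\end{itemize}
For $\ba=R(\vec t\,)$ we write $\Gol(\xi,\ba)$ for $\Gol_R(\xi,\vec t\,)$. Let $\mathit{ext}(\xi,\Theta,\eta)$ be
\[
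\bigwedge_R\forall\vec z\,\Bigl(\bigl(\Env_R(\xi,\vec z\,)\vee\textstyle\bigvee_{R(\vec t\,)\in\Theta}\vec z=\vec t\ \bigr)\to\Env_R(\eta,\vec z\,)\Bigr),
\]
and let $\mathit{ext}^=$ be the same formula with $\leftrightarrow$ in place of $\to$. Let $\mathit{triv}(\xi)$ say that the goal at $\xi$ belongs to the environment at $\xi$. The conditions imposed by a plan and by a soup on an address $\xi$ that is not open are, respectively,
\begin{gather*}
\mathit{triv}(\xi)\vee\bigvee_{(*)}\exists\vec x\,\Bigl(\Gol(\xi,\bb)\wedge\bigwedge_i\exists\eta{<}\xi\,\bigl(\Gol(\eta,\ba_i)\wedge\mathit{ext}^=(\xi,\Theta_i,\eta)\bigr)\Bigr),\\
\neg\mathit{triv}(\xi)\wedge\bigwedge_{(*)}\forall\vec x\,\Bigl(\Gol(\xi,\bb)\to\bigvee_i\exists\eta\,\bigl(\Gol(\eta,\ba_i)\wedge\mathit{ext}(\xi,\Theta_i,\eta)\bigr)\Bigr),
\end{gather*}
where $(*)$ ranges over the axioms of $\varphi$.

\begin{lemma}\label{fromform}
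A formula $\varphi\in\Rk_r(\theta)$ can be translated, in time polynomial in $n$, $k$ and $|D|^r$, into a sentence of type $\theta$ that agrees with $\varphi$ on all databases of size $|D|$. For $r=0$ the sentence does not depend on $|D|$. An arbitrary $\varphi\in\Sigma_1$ can be translated in polynomial time into an equivalent iterated sentence.
\end{lemma}
\begin{proof}
Take copies $Z_k,\ldots,Z_1$ of $Z$. The only {\it candidate\/} at stage $k$ is the initial judgment. For $j<k$ the candidates at stage $j$ are the open members of $Z_{j+1}$. Let $\lambda_j$ say that every address of $Z_j$ has exactly one goal, of rank at most $j$, that the root of $Z_j$ is a candidate, and that $Z_j$ is a plan if $Q_j=\exists$ and a soup if $Q_j=\forall$. This is a first-order formula of size polynomial in $n$ and $\ell$. Define
\[
\Phi_j=\exists Z_j\,(\lambda_j\wedge\Phi_{j-1})\quad\text{or}\quad\Phi_j=\forall Z_j\,(\lambda_j\to\Phi_{j-1}),
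\]
according to $Q_j$. Here $\Phi_0$ is true if $Q_1=\exists$ and false otherwise.

We claim that $\Phi_j$ says ``some candidate at stage $j$ is provable'' if $Q_j=\exists$, and ``all candidates at stage $j$ are provable'' if $Q_j=\forall$. In the first case $\Phi_{j-1}$ says that all open members of $Z_j$ are provable. This is the induction hypothesis when $j>1$, and it holds by the choice of $\Phi_0$ when $j=1$. The claim then follows from Lemma~\ref{plan}. In the second case $\Phi_{j-1}$ says, for the same reasons, that some open member of $Z_j$ is provable, and we use Lemma~\ref{soup}. The prenex form of $\Phi_k$ is the required sentence. It depends on $D$ only through $\ell$, which equals $2n(n+4)$ when $r=0$.

For an arbitrary $\varphi$ we let the players perform the proof search step by step. A position codes one judgment by relations $\Env_R$, $\Gol_R$ without addresses. It may also code one attempt for that judgment, using a flag for the trivial attempt and one relation per axiom to hold the substituted tuple. The empty position stands for the initial judgment. The formula $\mu$ permits two kinds of moves: from a judgment to the same judgment with an attempt, and from a judgment with an attempt to one of its tasks. Both conditions are first-order and of polynomial size, as above. The first player wins within $t$ rounds exactly when the initial judgment has a derivation with at most $t$ nodes on every branch. Since $N^2=|D|^{4n}$, the sentence $(\mu,4n)$ is equivalent to $\varphi$.
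\end{proof}

\paragraph{The clauses:}
It remains to turn sentences into programs. We read $\Hor(\alpha)$ as a set of clauses. The {\it choice clauses\/} for $X$ are $X(\vec x)\klaus\neg\ov X(\vec x)$ and $\ov X(\vec x)\klaus\neg X(\vec x)$. The {\it complement clause\/} for an input $R$ is $\ov R(\vec x)\klaus\neg R(\vec x)$, with a fresh own predicate $\ov R$.

\begin{lemma}\label{toprog}
A sentence of type $\theta$, a sentence of type $\forall_2$, and an iterated sentence can be translated in polynomial time into an equivalent program which is, respectively, quantified of type $\theta$, disjunctive, and iterated.
\end{lemma}
\begin{proof}
For $Q_kX_k\ldots Q_1X_1\,\beta$, let $\PP_i$ consist of the choice clauses for $X_i$. Add to $\PP_1$ the set $\Hor(\beta)$ and the complement clauses for the database, and put $\Omega=\rT_\beta$. The answer sets of $\PP_i$ correspond to the values of $X_i$, and Lemma~\ref{horn} applies.

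For $(\mu,n)$ take the choice clauses for $X$, the complement clauses for $X^-$ and the database, the set $\Hor(\mu)$, and the clause $F\klaus\neg\rT_\mu,\neg F$ with $F$ fresh. The answer sets correspond to the legal moves.

For $\forall X\exists Y\beta$ we use the saturation method of \citet{eg95}. Write $W$ for $\rT_{\neg\beta}$. Take the choice clauses for $X$, the complement clauses for the database, the set $\Hor(\neg\beta)$, and
\[
Y(\vec y\,)\vee\ov Y(\vec y\,)\klaus\ ,\qquad Y(\vec y\,)\klaus W,\qquad\ov Y(\vec y\,)\klaus W,\qquad\Omega\klaus\neg W.
\]
A stable model determines a value of $X$, and it omits $\Omega$ exactly when it contains $W$. For a given $X$, the only possible such model is the closure $S$ under $\Hor(\neg\beta)$ of $\Dg(I)$, $\Dg(X)$, $W$, and all atoms of $Y$ and $\ov Y$. Every model of the reduct that contains $W$ contains $S$. So $S$ fails to be stable exactly when the reduct has a model inside $S$ that omits $W$. Such a model includes the diagram of some $Y$, and this $Y$ satisfies $\beta$ by Lemma~\ref{horn}. Conversely, if $Y$ satisfies $\beta$ then the closure of $\Dg(I)\cup\Dg(X)\cup\Dg(Y)$ is such a model. Therefore $\Omega$ is entailed if and only if $\forall X\exists Y\beta$ is true.
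\end{proof}

Lemmas~\ref{flat}, \ref{fromform} and~\ref{toprog} together yield the following.

\begin{proposition}\label{backward}
Formulas in $\Rk_0(\theta)$, in $\Rk_0(\forall_2)$, and in $\Sigma_1$ can be translated in polynomial time into equivalent programs which are, respectively, quantified of type $\theta$, disjunctive, and iterated. For fixed $r>0$ the same holds for $\Rk_r$ over databases of a given size, in time polynomial also in that size.
\end{proposition}

\section{Many predicates into one}\label{sec:one}

We now encode all predicates by one unary letter $\rP$. The idea of representing a tuple by an additional possible world is due to \citet{kripke}. Its intuitionistic form with a disjunction appears in \citet{kkz05}, and \citet{rs19} give a reduction to one letter. Those reductions serve to prove undecidability. Ours has to stay within $\Sigma_1$, and in one of its two variants it has to avoid disjunction.

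Let $\varphi$ be flat, with target $\bc$, and let $D$ be a finite nonempty set including its constants. We take new {\it auxiliary\/} constants $e,f,h_1,h_2$, a constant $p_R$ for every predicate $R$, and a constant $d_i$ for every argument position $i$. For $\ba=R(t_1,\ldots,t_l)$ put
\[
[\ba]=\rP(p_R)\to(\rP(d_1)\to\rP(t_1))\to\cdots\to(\rP(d_l)\to\rP(t_l))\to\rP(e),
\]
\[
\ba^\vee=[\ba]\vee\rP(f),\qquad\ba^\to=([\ba]\to\rP(f))\to\rP(f).
\]
The {\it guards\/} of a term $t$ are $\rP(t)\to\rP(h_1)$ and $\rP(t)\to\rP(h_2)$. For $\circ\in\{\vee,\to\}$ we obtain $\varphi^\circ$ from $\varphi$ in three steps. We replace every atom $\ba$ by $\ba^\circ$. In every axiom we add the guards of its bound variables as premises. Finally we add the guards of all elements of $D$ as top-level assumptions. No quantifier is added, and none changes its polarity.

A {\it classical countermodel\/} of $\varphi$ is a Boolean valuation of the ground atoms over $D$ that satisfies all ground instances of the axioms and falsifies $\bc$.

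\begin{proposition}\label{one}
The formula $\varphi^\vee$ is provable if and only if $\varphi$ is. The formula $\varphi^\to$ is provable if $\varphi$ is, and it is unprovable if $\varphi$ has a classical countermodel.
\end{proposition}
\begin{proof}
If $\varphi$ is provable then, by Lemma~\ref{gen}, the atom $\bc$ follows propositionally from ground instances of the axioms over $D$. This is preserved by the substitution $\ba\mapsto\ba^\circ$. The substituted instances follow from the assumptions of $\varphi^\circ$, so $\varphi^\circ$ is provable.

For the other direction we start with a propositional Kripke model $K$ whose root forces all ground instances of the axioms but not $\bc$. For $\varphi^\to$ we take the classical countermodel as a single world. For $\varphi^\vee$, with $\varphi$ unprovable, the worlds are all environments ordered by inclusion, and $\Delta$ forces $\ba$ when $\Delta\To\ba$ is provable. If $\Delta$ forces the premises of an instance of an axiom then the tasks of that instance are provable, and so is its target. Thus $K$ is as required.

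We extend $K$ to a first-order model whose constant domain consists of $D$ and the auxiliary constants. The predicate $\rP$ is empty in the old worlds. We add the following new worlds and close the order under transitivity.
\begin{itemize}
\item For each ground atom $\ba=R(c_1,\ldots,c_l)$ over $D$, a world $v_\ba$ above the old worlds that do not force $\ba$ in $K$. Here $\rP=\{f,p_R\}$.
\item For each such $\ba$ and each $i\leq l$, a world $u_{\ba,i}$ above $v_\ba$. Here $\rP=\{f,p_R,e,h_1,h_2,d_i,c_i\}$.
\item For $i=1,2$, a world $z_i$ above all old worlds. Here $\rP$ consists of all auxiliary constants except $h_i$.
\end{itemize}

Let $\ba=R(c_1,\ldots,c_l)$ be a ground atom over $D$. A world forcing $\rP(p_R)$ but not $\rP(e)$ must be some $v_\bb$, where $\bb$ has predicate $R$. Such a world forces $\rP(d_i)\to\rP(c_i)$ exactly when $c_i$ is the $i$-th argument of $\bb$. So $v_\ba$ is the only world that forces all the antecedents of $[\ba]$ and not its target. Consequently an old world forces $[\ba]$ if and only if it forces $\ba$ in $K$.

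The atom $\rP(f)$ is forced precisely in the new worlds. Hence $\ba^\circ$ is forced in all new worlds, and in an old world it is forced exactly when $\ba$ is forced there in $K$. For $\ba^\to$ this uses the fact that there is only one old world, in which implication into $\rP(f)$ behaves as classical negation. By induction the same two statements hold for the translation of every ground implicational formula over $D$. So the root forces the translations of all instances of the axioms over $D$, and it does not force $\bc^\circ$.

It remains to consider the guards. For $c\in D$, the atom $\rP(c)$ holds only in worlds $u_{\ba,i}$, so the guards of $c$ are forced everywhere. An auxiliary constant has a guard that fails in $z_1$ or in $z_2$, and hence in every old world. An instance of a translated axiom involving an auxiliary constant therefore has a premise that fails in all old worlds, while its target is forced in all new worlds. So these instances are forced too, and the root refutes $\varphi^\circ$.
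\end{proof}

We can now collect the results. The class $\Sigma_k^{\rm EXP}$ is defined by alternating machines that work in time $2^{n^{O(1)}}$ with $k$ blocks of moves, the first one existential. Its complement is $\Pi_k^{\rm EXP}$, and AEXP(poly) allows polynomially many blocks. In the language with all connectives, $\Sigma_1$ consists of the formulas in which $\forall$ occurs only negatively and $\exists$ only positively.

\begin{theorem}\label{main}
For fixed $r\geq0$ and $k\geq1$, the decision problems for the programs and the provability problems in each row of Table~\ref{tab} are mutually translatable in polynomial time, and they are complete for the indicated class. The $\Sigma_1$ fragment with all connectives is \textsc{Expspace}-complete already with one unary letter. Moreover, the classes $\Rk_0(\theta)$, $\Rk_0$ and $\Sigma_1$ define the same properties of databases as the programs in their rows.
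\end{theorem}
\begin{proof}
The last statement follows from Propositions~\ref{forward} and~\ref{backward}. These also relate the decision problems. For a bare domain $I$, the set $\Dg(I)$ has polynomial size and can be added to a formula as atomic assumptions without affecting its ranking. Conversely, a formula is provable exactly when it holds in a bare domain containing its constants, once its predicates have been renamed apart from those of $\Dg(I)$.

By Lemmas~\ref{tosent} and~\ref{toprog}, the programs in the first five rows have the complexity of sentences of the corresponding type over bare domains. The upper bounds are obtained by guessing the relations and evaluating the first-order part. For the lower bounds we use the fact that truth of second-order Boolean formulas with $k$ blocks of function quantifiers is complete for $\Sigma_k^{\rm EXP}$ or $\Pi_k^{\rm EXP}$, according to the first block, and for AEXP(poly) when $k$ is unbounded (\citealp{lohrey}; see \citealp[Section~2.3]{hklv}). After nested terms are eliminated by first-order quantifiers, these formulas are our sentences over a two-element domain. Provability in $\Sigma_1$ is \textsc{Expspace}-complete by \citet{suz16}.

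Now let $\varphi$ be the formula constructed for a sentence $\forall X_1\beta$, with $\Dg(I)$ added to its axioms. If $\varphi$ is unprovable then some $X_1$ falsifies $\beta$. The closure of $\Dg(I)\cup\Dg(X_1)$ under $\Hor(\beta)$ contains neither $\rG_0$ nor $\rG_1$. It satisfies (2), and it falsifies a premise of every instance of (1). So it is a classical countermodel. By Proposition~\ref{one}, the formulas $\varphi$ and $\varphi^\to$ are both provable or both unprovable. Conversely, $\Sigma_1$ formulas with one unary letter belong to $\Rk_1(\forall_1)$. This completes the first row.

Lemma~\ref{flat} and the map $\varphi\mapsto\varphi^\vee$ reduce $\Sigma_1$ to its one-letter version with $\vee$. The matching upper bound for all connectives is known (\citealp{suz16}; cf.\ \citealp{arai}), and we recall the reason. A cut-free proof of a $\Sigma_1$ formula has no eigenvariables, so the quantifiers can be expanded over the constants of the formula (adding one if there are none). The result is a propositional formula of exponential size, and intuitionistic propositional logic is in \textsc{Pspace} \citep{statman}. This completes the last row.
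\end{proof}

The last statement of the theorem does not extend to $r=1$ unless $\textsc{NP}=\textsc{Pspace}$. Indeed, a single mixed sentence with unary $X$ can evaluate a quantified Boolean formula stored in the database. Its translation is in $\Rk_1(\forall_1)$, whereas entailment from a fixed normal program is a {\it co}-\textsc{NP} property of the database.

\section{Facts as assumptions}\label{sec:hom}

So far a formula has received the whole diagram of an ordered database. We now give it the positive facts only. A {\it query\/} is an isomorphism-closed class $\QQ$ of finite nonempty structures over a finite relational signature $\sigma$, with no order. It is {\it closed under homomorphisms\/} if $B\in\QQ$ whenever some member of $\QQ$ has a homomorphism into $B$. Let $A^+$ be the set of true atoms of $A$. A formula $\varphi$ without constants {\it defines\/} the query $\{A\mid A^+\vdash\varphi\}$.

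In the proof below the refuter supplies the missing equality, order and complements, as disjunctive rules do in \citet{rt15} and \citet{bourgaux}. The prover then supplies a successor relation, as in \citet{bonner90}. A dishonest refuter produces a homomorphic image of the input, and a dishonest prover produces a substructure, so neither gains anything.

\begin{theorem}\label{hom}
A query is defined by a $\Sigma_1$ formula if and only if it is in \textsc{Pspace} and closed under homomorphisms. It is defined by a formula in $\Rk_0$ if and only if it is in the polynomial hierarchy and closed under homomorphisms.
\end{theorem}
\begin{proof}
$(\To)$ Provability is preserved by substitution and by adding assumptions, which gives closure under homomorphisms. By Lemma~\ref{fromform}, on arbitrarily ordered structures with at least two elements the query is expressed by a fixed sentence. A sentence of some type $\theta$ can be evaluated within the polynomial hierarchy. An iterated sentence can be evaluated in polynomial space, because both the positions and the length of its game are polynomial.

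$(\Ot)$ There is a sentence without constants that is true in an ordered structure exactly when the structure belongs to $\QQ$. For the polynomial hierarchy this is the theorem of Fagin and Stockmeyer that the hierarchy is captured by second-order logic \citep[see][]{immerman}. For \textsc{Pspace}, take a polynomial time alternating machine for $\QQ$ \citep{cks}. We may assume that it alternates at every step, starts in a universal state, and accepts by halting in a universal state. Code its configurations by nonempty relations in the usual way. Let $\mu$ say that the move leads from $\varnothing$ to the initial configuration, or is a step of the machine. This gives an iterated sentence.

Let $\Gamma$ and $\rG$ be the axioms and the target that Proposition~\ref{forward} yields for this sentence. In $\Gamma$, rename each $R\in\sigma$ to $R'$, and add a premise $\Dom(x)$ for each bound variable $x$.

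Let $U$ be a finite set of universal classical clauses stating that $=$ is an equivalence relation and a congruence for $<$ and all $R'$, that $<$ is a strict linear order on its classes, and that $R\subseteq R'$ for all $R\in\sigma$. The symbols of $\sigma$ occur in $U$ only negatively. Our formula has a new nullary target $\rH$. Its axioms are $\Gamma$ and the universal closures of the following:
\begin{enumerate}
\item[(8)] the splitting axioms for $\rH$ and each of $=$, $<$, $R'$;
\item[(9)] $\ba_1\to\cdots\to\ba_p\to\ov\bb_1\to\cdots\to\ov\bb_q\to\rH$, for each clause $\neg\ba_1\vee\cdots\vee\neg\ba_p\vee\bb_1\vee\cdots\vee\bb_q$ of $U$;
\item[(10)] $R_1'(x,\ldots,x)\to\cdots\to R_p'(x,\ldots,x)\to\rH$, for each one-element structure in $\QQ$, where $R_1,\ldots,R_p$ are its nonempty relations;
\item[(11)] $x<y\to(\Dom(x)\to\min(x)\to\Dom(y)\to\suc(x,y)\to\rL(y))\to\rH$;
\item[(12)] $x<y\to(\Dom(y)\to\suc(x,y)\to\rL(y))\to\rL(x)$;
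\item[(13)] $(\max(x)\to\rG)\to\rL(x)$.
\end{enumerate}
If $\Gamma$ is ranked, give $\rL$ the least existential rank not below that of $\rG$, and give $\rH$ the next rank. The formula is then in $\Rk_0$.

Fix a structure $A$. By Lemma~\ref{split}, the judgment $A^+\To\rH$ is provable if and only if, for every diagram $\Lambda$ of $=$, $<$ and the $R'$ over $A$, some instance of (9), (10) or (11) has provable tasks in the environment $A^+\cup\Lambda$. For (9) this means that $U$ is violated.

Suppose that $U$ is satisfied. Let $A_\Lambda$ be the quotient by $=$ of the structure with relations $R'$. There is a homomorphism from $A$ onto $A_\Lambda$. Axiom (10) succeeds exactly when some one-element member of $\QQ$ has a homomorphism into $A_\Lambda$. By the form of (12) and (13), axiom (11) succeeds exactly when there is a chain $b_1<\cdots<b_m$ with $m\geq2$ such that $\rG$ becomes provable after adding $\min(b_1)$, $\max(b_m)$, and all atoms $\Dom(b_i)$ and $\suc(b_i,b_{i+1})$.

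Because of the premises $\Dom(x)$, a derivation of $\rG$ uses only instances of $\Gamma$ over $b_1,\ldots,b_m$. These elements lie in different classes. So the atoms relevant to those instances form the diagram of the ordered substructure of $A_\Lambda$ induced by the chain. Hence (11) succeeds if and only if some substructure of $A_\Lambda$ with at least two elements belongs to $\QQ$.

If $A\in\QQ$ then every $\Lambda$ either violates $U$ or gives $A_\Lambda\in\QQ$. In the latter case (10) or (11) succeeds, according to the size of $A_\Lambda$. So $\rH$ is provable. If $A\notin\QQ$, choose $\Lambda$ with true equality, any linear order, and $R'=R$. Then $U$ holds and $A_\Lambda\cong A$. No member of $\QQ$ has a homomorphism into $A$, so (10) and (11) fail, and $\rH$ is unprovable.
\end{proof}

A query computed by a fixed program of any of our kinds is in \textsc{Pspace}. It can therefore be expressed as $\Sigma_1$ provability from the unchanged facts exactly when it is closed under homomorphisms.

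\section*{Conclusion}

We have shown that the equivalence between stable entailment and monadic $\Sigma_1$ provability is the first step of a correspondence that covers disjunctive and quantified ASP and ends with the whole of $\Sigma_1$. In the work of \citet{su18} an answer set represents a refutation. In the general picture an answer set under a universal quantifier represents a part of a refutation, and an answer set under an existential quantifier represents a part of a proof.

Our results can also be compared with those on deductive databases. \citet{bonner89} obtains the $k$-th level of the polynomial hierarchy from $k$ strata of linear hypothetical rules separated by negation as failure. By Theorem~\ref{main} and the theorem of Fagin and Stockmeyer, the class $\Rk_0(\exists_k)$ captures that level on diagrams of ordered databases by intuitionistic provability alone. Theorem~\ref{hom} has no analogue for plain Datalog, which fails to define some polynomial time queries that are closed under homomorphisms \citep{dk08}.

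The construction in Theorem~\ref{hom} may add two ranks to a formula. We do not know whether the homomorphism-closed queries of each single level of the polynomial hierarchy are captured by the corresponding class $\Rk_0(\theta)$.

\end{document}
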